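\documentclass{amsart}
\usepackage{amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\title{On the indices of locally soluble curves over cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{ques}[lemma]{Question}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Gal}{\operatorname{Gal}}
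\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\begin{abstract}
We show that for every prime $p$ there is an elliptic curve over
$\Q(\cos 2\pi/p)$ whose Shafarevich--Tate group has an element of order
$p$. The construction uses neither a $p$-isogeny nor a field extension
of degree divisible by $p$. The torsors are specializations of a single
cohomology class on a modular curve, and a descent combined with a sieve
shows that many of them are nontrivial. We also show that, over any
number field, a locally soluble genus one curve of index $n$ gives rise
to locally soluble curves of index $n$ and of index $2n$ in each genus
$g\geq 2$ with $n\mid g-1$. Thus the indices $p$ and $2p$ occur for
locally soluble curves over $\Q(\cos 2\pi/p)$ in every genus $g\ge 2$
that the canonical divisor permits.
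\end{abstract}

\maketitle

\noindent Conventions: curves are smooth, projective and geometrically
integral. The \textbf{index} $I(C)$ of a curve $C_{/K}$ is the least
positive degree of a $K$-rational divisor. A pair $(g,I)$ is
\textbf{admissible} if $I\mid 2g-2$. A curve over a number field is
\textbf{locally soluble} if it has a point over every completion. We
write $\mathfrak g_K$ for the absolute Galois group of $K$, and $k_v$ for
the residue field at a finite place $v$.

\section{Introduction}

\noindent The genus and the index of a curve form an admissible pair.
Clark \cite{Clark} proved that over a $p$-adic field every admissible
pair occurs, and he conjectured the same for all infinite, finitely
generated fields. Over a number field, the most direct way to make the
index large is to make it large over some completion. Here we study the
curves for which the completions give no information at all.

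\begin{ques}\label{Q}
Let $K$ be a number field. Which admissible pairs $(g,I)$ with $g\geq 1$
are the genus and index of a locally soluble curve over $K$?
\end{ques}

\noindent A locally soluble genus one curve with Jacobian $E$ defines an
element of $\Sha(E/K)$, whose order is the index of the curve
\cite{Cassels4}. So for $g=1$ the question asks which integers are orders
of elements of Shafarevich--Tate groups of elliptic curves over $K$. One
expects that all of them are. Our first result says that nothing more is
needed in higher genus.

\begin{thm}\label{COVER}
Let $K$ be a number field over which there is a locally soluble genus one
curve of index $n$. For every $g\geq 2$ with $n\mid g-1$, there are
locally soluble curves of genus $g$ over $K$ of index $n$ and of index
$2n$.
\end{thm}

\noindent If $(g,I)$ is admissible and $n=\gcd(I,g-1)$, then $I$ is $n$
or $2n$. Hence the answer to Question \ref{Q} is ``all of them'' as soon
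as this is so for $g=1$.

The genus one case is a well-known open problem. Over $\Q$, the group
$\Sha(E/\Q)[p]$ is known to be unbounded for $p=2,3,5,7,13$
\cite{Bolling,Cassels6,Fisher,Matsuno1}, the primes for which $X_0(p)$ has
genus zero. It is not known whether $\Sha(E/\Q)[p]$ can be nonzero for
infinitely many $p$; see \cite{BC}, where the analogous problem is solved
for function fields of odd characteristic. The constructions in the
literature that work for every $p$ are of two kinds. One passes to a field
over which suitable curves have $p$-isogenies \cite{Kloosterman,BKLS}. The
other removes local obstructions by an extension of degree divisible by
$p$ \cite{CS,Matsuno2}. (For abelian varieties of large dimension over
$\Q$, see \cite{SW,FS}.) Our main result gives a construction of a third
kind. Put
\begin{equation}\label{FAM}
E_t:\quad y^2=x^3+(t^2-6t-3)x^2+16tx .
\end{equation}

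\begin{mainthm}
Let $p\notin\{2,3,5,7,13\}$ be a prime, let $F=\Q(\zeta_p)$, and let $F^+$
be its maximal real subfield. For large $X$ there are
$\gg_p X/\sqrt{\log X}$ positive integers $k\leq X$ with the following
properties:\\
a) The representation of $\mathfrak g_\Q$ on $E_k[p]$ has image
$\GL_2(\F_p)$.\\
b) $\Sha(E_k/F)$ has an element of order $p$.\\
c) $\Sha(E_k'/F^+)$ has an element of order $p$, where $E'_k$ is the
quadratic twist of $E_k$ by $F/F^+$.
\end{mainthm}

\begin{cor}\label{COR1}
Let $p$ be any prime, and let $K$ be a number field of degree prime to $p$
which contains $\cos(2\pi/p)$. There is a locally soluble curve over $K$
of genus one and index $p$. There is also one of genus $g$ and index $I$
for every admissible pair with $g\geq 2$ and $I\in\{p,2p\}$.
\end{cor}

\begin{proof}
Restriction to an extension of degree prime to $p$ is injective on
$\Sha[p]$. So the first claim follows from part c) of the Main Theorem or,
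for the five excluded primes, from the results over $\Q$ quoted above. For
the second, apply Theorem \ref{COVER} with $n=p$, or with $n=1$ if $I=2$.
\end{proof}

\begin{cor}\label{COR2}
For every admissible pair $(g,I)$ with $g\geq 2$, there is a locally
soluble curve of genus $g$ and index $I$ over some number field of degree
$\gcd(I,g-1)$.
\end{cor}

\begin{proof}
Matsuno \cite{Matsuno2} proved that for each $n$ there is an elliptic
curve over a number field of degree $n$ with an element of order $n$ in
$\Sha$. Apply Theorem \ref{COVER}.
\end{proof}

\begin{rem}
Corollary \ref{COR2} should be compared with \cite[Corollary 4]{Clark} and
with the theorem of Sharif quoted as \cite[Theorem 5b]{Clark}. These treat
the cases $I=2g-2$ and $4\nmid I$ over an unspecified number field, and
they do not assert local solubility.
\end{rem}

\begin{rem}
We do not answer Question \ref{Q} in full for any fixed number field. In
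particular the Main Theorem falls short of elements of order $p$ in
$\Sha(E/\Q)$. The reason is explained in $\S 5$.
\end{rem}

\noindent The proof of the Main Theorem has three steps. (i) We find a
cohomology class on the $t$-line, with coefficients in
$E_t[p]\otimes\mu_p$, which is ramified only at $t=\infty$. Over $F$ it
defines a family of genus one curves. An integer never reduces to $\infty$
modulo a prime, so the fibers over an entire arithmetic progression are
locally soluble. (ii) Because of the factor $\mu_p$, a rational point on
one of these fibers would force a \emph{faithful} character of
$\Gal(F/\Q)$ to occur in $E_k(F)\otimes\Qbar$. We exclude this by a
descent through a $2$- or $3$-isogeny. (iii) Since the character has large
order, most primes of bad reduction have no effect on the descent. The
others are sparse enough to be sieved out. Step (i) occupies $\S 2$, and
steps (ii) and (iii) occupy $\S 3$. Theorem \ref{COVER} is proved in
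$\S 4$, which can be read independently.

\section{A family of locally soluble torsors}

\noindent In this section $p\geq 5$ is a prime and $F=\Q(\zeta_p)$. The
discriminant of \eqref{FAM} is $2^{12}t^2(t-1)^3(t-9)$, so \eqref{FAM}
defines an elliptic curve $E$ over $U=\A^1_\Q\setminus\{0,1,9\}$. It is
the universal curve over $Y_1(6)$, but we need only the following facts,
which are checked directly. The sections
\[P_2=(0,0),\qquad P_3=(4,4(t-1))\]
have orders $2$ and $3$. The fibers at $t=0,1,9,\infty$ have types
$I_2,I_3,I_1,I_6$. At $0$, $1$ and $\infty$ (after rescaling $x$ by $t^2$
and $y$ by $t^3$) they are
\begin{equation}\label{FIBERS}
y^2=x^2(x-3),\qquad y^2=x(x-4)^2,\qquad y^2=x^2(x+1).
\end{equation}
In particular $E$ is a Tate curve over $\Q((1/t))$.

Since $X_0(6p)$ has positive genus, $E$ has no $p$-isogeny over
$\Qbar(t)$. The geometric monodromy group of $E[p]$ is thus irreducible.
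It contains a transvection, so it is $\SL_2(\F_p)$, and the arithmetic
monodromy group is $\GL_2(\F_p)$. Put $V=E[p]\otimes\mu_p$, and let
$j:U\to\A^1$ and $\bar\jmath:U\to\PP^1$ be the inclusions.

\begin{lemma}\label{CLASS}
The map $H^1(\A^1_\Q,j_*V)\to H^1(\A^1_{\Qbar},j_*V)$ is an isomorphism of
groups of order $p$.
\end{lemma}

\begin{proof}
At each of the four singular fibers the inertia invariants of $V$ form a
line, so $\chi(\PP^1_{\Qbar},\bar\jmath_*V)=2\cdot 2-4=0$. The groups
$H^0$ and $H^2$ vanish by irreducibility, hence so does $H^1$. If
$I_\infty$ is the inertia group at $\infty$, the localization sequence now
gives $\mathfrak g_\Q$-isomorphisms
\[H^1(\A^1_{\Qbar},j_*V)\cong H^1(I_\infty,V)\cong V_{I_\infty}(-1)
=E[p]_{I_\infty}.\]
By Tate's uniformization the last group is $\Z/p$ with trivial action.
Since $H^0(\A^1_{\Qbar},j_*V)=0$, the Hochschild--Serre spectral sequence
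finishes the proof.
\end{proof}

\noindent Let $\alpha\in H^1(U,V)$ be the restriction of a generator. It
is nonzero, by the Leray sequence for $j$. A choice of $\zeta_p$
identifies $V$ with $E[p]$ over $U_F$. The image of $\alpha$ in
$H^1(U_F,E)$ is then the class of a smooth projective family of genus one
curves $\CC\to U_F$. For $k\in U(\Q)$ we write
$\alpha_k\in H^1(\Q,E_k[p]\otimes\mu_p)$ and $C_k$ for the
specializations.

\begin{prop}\label{ELS}
There is a positive multiple $M$ of $6p$ such that $(C_k)_{/F}$ is locally
soluble for every nonzero $k\in M\Z$.
\end{prop}

\begin{proof}
Let $c\in\{0,1,9\}$ and $F_c=F((t-c))$. Over $F_c$, the curve $E$ is
uniformized by a one-dimensional torus $T$ which splits over a constant
extension of degree at most $2$. The Tate parameter has valuation at most
$3$, so the inertia invariants of $E[p]$ are exactly $T[p]$. As $\alpha$
comes from $H^1(\A^1,j_*V)$, its restriction to $F_c$ is inflated from
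$H^1(F,T[p])$. Its image in $H^1(F_c,E)$ therefore comes from a
$p$-torsion element of $H^1(F_c,T)$, a group killed by $2$. So $\CC$ has a
point over $F_c$.

By smoothness, $\CC$ already has a point over the Henselization of $F(t)$
at $c$. Thus there are an \'etale map $\nu_c:B_c\to\A^1_F$, a point
$b_c\in B_c(F)$ above $c$, and a morphism $B_c\setminus\{b_c\}\to\CC$ over
$\A^1_F$. Choose a multiple $N$ of $6p$ such that, over $\OO_F[1/N]$, the
family $\CC$ extends to a smooth proper genus one curve over
$\A^1\setminus\{0,1,9\}$, each $\nu_c$ extends to an \'etale map, and each
$b_c$ extends to an integral point.

Let $k\neq 0,1,9$ be an integer and $v$ a finite place of $F$. Suppose
first that $v\nmid N$. If $k\not\equiv 0,1,9 \pmod v$, then $C_k$ has good
reduction at $v$, so it has an $F_v$-point by Lang's theorem and Hensel's
Lemma. If $k\equiv c\pmod v$, then Hensel's Lemma lifts $k$ to an
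$F_v$-point of $B_c\setminus\{b_c\}$, and again $C_k(F_v)\neq\emptyset$.
For each of the finitely many $v\mid N$, the set $\nu_0(B_0(F_v))$
contains a neighborhood of $0$, so it contains $M\Z$ if $M$ is a large
power of $N$. Finally, $F$ has no real places.
\end{proof}

\noindent Let $\Delta=\Gal(F/\Q)$, let $R=\Z[\mu_{p-1}]$, and fix an
isomorphism $\chi:\Delta\to\mu_{p-1}\subset R^\times$. Let $A_t$ be the
twist of $R\otimes_\Z E_t$ by $\chi$, in the sense of \cite{MRS}. This is
an abelian scheme over $U$ with an action of $R$, and for $k\in U(\Q)$ we
have $A_k(\Q)=(R(\chi)\otimes E_k(F))^\Delta$.

\begin{prop}\label{CRIT}
For all but $O(\sqrt X)$ positive integers $k\leq X$, the following holds.
The Galois representation on $E_k[p]$ is surjective, and if $A_k(\Q)$ is
finite then $C_k(F)=\emptyset$.
\end{prop}

\begin{proof}
A cocycle for $\alpha$ and the representation on $E[p]$ both factor
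through some finite quotient $\Gamma$ of $\pi_1(U)$. By Hilbert's
irreducibility theorem \cite[\S 9.7]{Serre}, specialization at $k$ maps
$\mathfrak g_\Q$ onto $\Gamma$ for all but $O(\sqrt X)$ of the integers in
question. For such $k$ the representation is surjective, so
$E_k(F)[p]=0$. Also $\alpha_k\neq 0$, because inflation is injective.

As $p\nmid\#\Delta$, we have
$H^1(\Q,E_k[p]\otimes\mu_p)=(H^1(F,E_k[p])\otimes\mu_p)^\Delta$. So
$\alpha_k$ spans a line in $H^1(F,E_k[p])$ on which $\Delta$ acts through
the inverse of the mod $p$ cyclotomic character. If $C_k(F)\ne\emptyset$,
this line lies in $E_k(F)/pE_k(F)$. The Teichm\"uller lift of the
character, which is faithful, then occurs in $E_k(F)\otimes\Q_p$. The
faithful characters of $\Delta$ are all conjugate over $\Q$, so each of
them occurs in $E_k(F)\otimes\Qbar$. Hence $A_k(\Q)$ is infinite.
\end{proof}

\section{Proof of the Main Theorem}

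\noindent From now on $p\notin\{2,3,5,7,13\}$. We must find many
$k\in M\Z$ for which $A_k(\Q)$ is finite. The use of primes at which local
cohomology vanishes, and of auxiliary primes to shrink a Selmer group,
follows Mazur and Rubin \cite{MR}. They fix the abelian variety and vary
the character, whereas we fix the character and vary the curve.

\medskip\noindent\textbf{Step 1: the descent.} Put $\ell=2$ if the odd
part of $p-1$ is at least $7$, and $\ell=3$ otherwise. Let $m$ be the
prime-to-$\ell$ part of $p-1$. If $\ell=3$, then $p-1$ is $2^a$,
$3\cdot 2^a$ or $5\cdot 2^a$, and our hypothesis on $p$ gives $m\geq 10$.
Fix a prime $\lambda$ of $R$ above $\ell$ and put $\F=R/\lambda$. The
reduction $\bar\chi:\Delta\to\F^\times$ has order $m$. All dimensions
below are over $\F$.

We have $A_t[\lambda]\cong E_t[\ell]\otimes\F(\bar\chi)$. The section
$P_\ell$ and the Weil pairing give an exact sequence
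\[0\to N_1\to A_t[\lambda]\to N_2\to 0,\qquad
N_1=\F(\bar\chi),\quad N_2=\F(\bar\chi)\otimes\mu_\ell ,\]
whose outer terms do not depend on $t$. Write $N_i^*$ for the Cartier dual
of $N_i$. Each of these four modules is a line on which $\mathfrak g_\Q$
acts through a nontrivial character of $\Gal(\Q(\mu_{6p})/\Q)$.

Let $\cP$ be the set of primes $q\nmid 6p$ such that
$\bar\chi(\mathrm{Frob}_q)$ is equal to $1$ or to $q$ in $\F$. It is a
union of residue classes modulo $6p$. Its density $\delta$ is $1/m$ if
$\ell=2$ and $3/(2m)$ if $\ell=3$, so
\begin{equation}\label{DENS}
\delta\leq 3/20 .
\end{equation}
If $q\nmid 6p$ and $q\notin\cP$, then $\mathrm{Frob}_q$ acts nontrivially
on all four modules, because $q=\pm 1$ in $\F$. By local duality and the
local Euler characteristic formula,
\begin{equation}\label{SILENT}
H^1(\Q_q,N_1)=H^1(\Q_q,N_2)=0\qquad(q\nmid 6p,\ q\notin\cP).
\end{equation}

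Choose $\pi\in\lambda\setminus\lambda^2$. For $k$ a point of $U$ over a
field $K$, the $\lambda$-primary part of the Kummer sequence for $\pi$
gives an injection $A_k(K)/\lambda A_k(K)\to H^1(K,A_k[\lambda])$. When
$K=\Q_v$, call the image $L_v(k)$. Let $L_{1,v}(k)$ be its preimage in
$H^1(\Q_v,N_1)$, and let $L_{2,v}(k)$ be its image in $H^1(\Q_v,N_2)$. For
$k\in U(\Q)$ put
\[\Sel_i(k)=\{\xi\in H^1(\Q,N_i):\ \xi_v\in L_{i,v}(k)
\text{ for all } v\}.\]
The class of a point of $A_k(\Q)$ maps into $\Sel_2(k)$. If its image is
zero, it comes from $\Sel_1(k)$. Since $A_k(\Q)$ is a finitely generated
$R$-module, we obtain
\begin{equation}\label{FINITE}
\Sel_1(k)=\Sel_2(k)=0\ \Longrightarrow\ A_k(\Q)/\lambda A_k(\Q)=0
\ \Longrightarrow\ A_k(\Q)\text{ is finite.}
\end{equation}

\begin{lemma}\label{LOCAL}
Let $v$ be a place of $\Q$ and $k\in U(\Q_v)$.\\
a) The subspaces $L_{i,v}(k)$ are locally constant functions of $k$.\\
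b) If $v=q\nmid 6p$, $k\in\Z_q$ and $q\nmid k(k-1)(k-9)$, then
$L_{i,q}(k)$ is the unramified subgroup of $H^1(\Q_q,N_i)$.\\
c) The sum $\sum_{i=1}^2\bigl(\dim L_{i,v}(k)-\dim H^0(\Q_v,N_i)\bigr)$
is $1$ if $v=\ell$, is $-1$ if $v=\infty$, and is $0$ otherwise.\\
d) Let $q\equiv 1\pmod{6p}$ be prime and $i\in\{1,2\}$. On one of the two
discs $q+q^2\Z_q$ and $1+q+q^2\Z_q$ we have $L_{i,q}(k)=0$ and
$L_{3-i,q}(k)=H^1(\Q_q,N_{3-i})$.
\end{lemma}

\begin{proof}
a) There is a connected \'etale neighborhood $(B,b)$ of $k$, with
$b\in B(\Q_v)$, over which $A[\lambda]$ is isomorphic to the constant
family with fiber $A_k[\lambda]$, compatibly with $N_1$ and $N_2$. Each of
the finitely many $\xi\in H^1(\Q_v,A_k[\lambda])$ defines a torsor under
$A$ over $B$. At a point of $B(\Q_v)$, the class $\xi$ lies in $L_v$ if
and only if the fiber of this torsor has a $\Q_v$-point. The torsor is
smooth and proper over $B$, so this condition is open and closed.

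b) Here $A_k$ has good reduction and $q\neq\ell$, so $L_q(k)$ is the
unramified subgroup. All three modules are unramified, and the claim
follows.

c) The exact sequence
\[0\to H^0(\Q_v,N_1)\to A_k(\Q_v)[\lambda]\to H^0(\Q_v,N_2)\to L_{1,v}
\to L_v\to L_{2,v}\to 0\]
shows that the sum is $\dim G/\lambda G-\dim G[\lambda]$ for
$G=A_k(\Q_v)$. This number does not change if $G$ is replaced by an
$R$-submodule of finite index. If $v$ is finite, there is such a submodule
isomorphic to $R\otimes\Z_v$. If $v=\infty$, the identity component is the
quotient of $R\otimes\R$ by an $R$-lattice of rank one. These give the
stated values.

d) Since $-3$ is a square modulo $q$, the equations \eqref{FIBERS} show
that $E_k$ is a Tate curve over $\Q_q$ for $k$ in either disc. As $q$
splits completely in $F$, the variety $A_k$ is uniformized by the split
torus $T=R\otimes\mathbb G_m$. The map $T(\Q_q)\to A_k(\Q_q)$ is
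surjective, so $L_q(k)$ is the image of $H^1(\Q_q,T[\lambda])$. If
$P_\ell$ has nonsingular reduction, then $T[\lambda]=N_1$, so $L_{1,q}$ is
everything and $L_{2,q}=0$. If $P_\ell$ reduces to the node, then
$A_k[\lambda]=N_1\oplus T[\lambda]$, so $L_{1,q}=0$ and $L_{2,q}$ is
everything. By \eqref{FIBERS}, $P_2$ reduces to the node on the first disc
only, and $P_3$ on the second only.
\end{proof}

\medskip\noindent\textbf{Step 2: choice of congruence conditions.} By a
\emph{box} we mean a finite set $\Sigma$ of primes containing the divisors
of $M$, together with, for each $q\in\Sigma$, a disc
$D_q\subset M\Z_q\setminus\{0,1,9\}$ on which $L_{1,q}$ and $L_{2,q}$ are
constant. Boxes exist by Lemma \ref{LOCAL}a), which also shows that
$L_{i,\infty}$ is constant on the interval $(9,\infty)$.

A box determines local conditions on $N_i$: the constant values of
$L_{i,v}$ for $v\in\Sigma\cup\{\infty\}$, and the unramified condition
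elsewhere. Let $S_i\subset H^1(\Q,N_i)$ be the resulting Selmer group, and
let $S_i^*\subset H^1(\Q,N_i^*)$ be the Selmer group for the orthogonal
conditions. Write $s_i$ and $s_i^*$ for their dimensions. Neither $N_i$
nor $N_i^*$ has invariants, so the formula of Greenberg and Wiles
\cite[Theorem 8.7.9]{NSW} reads
\begin{equation}\label{GW}
s_i-s_i^*=\sum_{v\in\Sigma\cup\{\infty\}}
\bigl(\dim L_{i,v}-\dim H^0(\Q_v,N_i)\bigr).
\end{equation}
By Lemma \ref{LOCAL}c), every box satisfies
\begin{equation}\label{BAL}
s_1+s_2=s_1^*+s_2^* .
\end{equation}

\begin{lemma}\label{BOX}
There is a box with $s_1=s_2=0$.
\end{lemma}

\begin{proof}
Suppose a box has $s_i>0$, and put $i'=3-i$. Choose a nonzero class in
$S_i$ and, if $s^*_{i'}>0$, a nonzero class in $S^*_{i'}$. An abelian
group has no cohomology with coefficients in a nontrivial character. So
the chosen classes restrict to nonzero homomorphisms on
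$\mathfrak g_{\Q(\mu_{6p})}$. No group is the union of two proper
subgroups, so Chebotarev's theorem gives a prime $q\equiv 1\pmod{6p}$
outside $\Sigma$ at which the chosen classes are locally nontrivial.

Add $q$ to $\Sigma$, with the disc from Lemma \ref{LOCAL}d) on which
$L_{i,q}=0$. Call this operation an \emph{$i$-move}. At $q$, each of our
modules has two-dimensional $H^1$ with one-dimensional unramified part.
The new $S_i$ and $S^*_{i'}$ are the kernels of localization at $q$ on the
old ones. So $s_i$ drops by $1$, and $s^*_{i'}$ drops by $1$ unless it was
$0$. By \eqref{GW}, $s_{i'}-s^*_{i'}$ rises by $1$. There are thus two
cases:
\begin{itemize}
\item If $s^*_{i'}>0$, the move lowers $s_1+s_2$.
\item If $s^*_{i'}=0$, the move preserves $s_1+s_2$, and the new box has
$s_{i'}>0$ and $s^*_{i'}=0$.
\end{itemize}
In the second case the new box has $s_i^*>0$ by \eqref{BAL}, so a further
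$i'$-move lowers $s_1+s_2$. The lemma follows by induction.
\end{proof}

\noindent Fix such a box, and put $\cP'=\cP\setminus\Sigma$. Call an
integer $k>9$ \emph{good} if $k\in D_q$ for all $q\in\Sigma$ and
$k(k-1)(k-9)$ has no prime factor in $\cP'$. A good integer is divisible
by $M$. By \eqref{SILENT} and Lemma \ref{LOCAL}b), it has
$\Sel_i(k)=S_i=0$ for $i=1,2$. So $A_k(\Q)$ is finite by \eqref{FINITE}.

\medskip\noindent\textbf{Step 3: the sieve.}

\begin{lemma}\label{SIEVE}
For large $X$, there are $\gg X(\log X)^{-3\delta}$ good integers
$k\leq X$.
\end{lemma}

\begin{proof}
The conditions at $\Sigma$ define a residue class modulo some $M'$. From
the integers up to $X$ in this class we remove the three distinct classes
$0,1,9$ modulo each $q\in\cP'$ with $q<z$. Let $S(z)$ be the number of
survivors, and put
\[W(z)=\prod_{q\in\cP',\,q<z}(1-3/q)\asymp(\log z)^{-3\delta}.\]
By \eqref{DENS} and Mertens' theorem for progressions, this sieve
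satisfies the one-sided condition of dimension $1/2$:
\[\frac{W(w)}{W(z)}\leq\Bigl(\frac{\log z}{\log w}\Bigr)^{1/2}
\Bigl(1+O\Bigl(\frac1{\log w}\Bigr)\Bigr)\qquad(2\le w\leq z).\]
The remainder term for a squarefree modulus with $r$ prime factors is at
most $3^r$. The Rosser--Iwaniec sieve (\cite[Theorem 1]{Iwaniec}; see also
\cite[Chapter 11]{FI}) therefore gives, for fixed
$s=\log y/\log z\in(1,3]$ and $y\to\infty$,
\[S(z)\geq\frac X{M'}W(z)\bigl(f(s)-o(1)\bigr)-O(y\log^2y),\qquad
f(s)=\sqrt{\frac{e^\gamma}{\pi s}}\int_1^s\frac{du}{\sqrt{u(u-1)}}.\]
Take $0<\epsilon<1/10$, $y=X^{1-\epsilon}$ and $z=X^{1-2\epsilon}$. Then
$s\geq 1+\epsilon$, so for $X$ large in terms of $\epsilon$,
\begin{equation}\label{LOWER}
S(z)\gg\epsilon^{1/2}X(\log X)^{-3\delta}.
\end{equation}
Here and below the implied constants are independent of $\epsilon$.

If a survivor $k>9$ is not good, then $k-c=qr$ for some $c\in\{0,1,9\}$
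and some prime $q\geq z$. The cofactor satisfies $r\leq X^{2\epsilon}<z$,
so it has no prime factor in $\cP'$. Fix $c$ and $r$. Modulo each prime
$u<X^{1/10}$, the integer $q\leq X/r$ avoids the class $0$. If $u\in\cP'$
it avoids two further classes, and the three are distinct because
$u\nmid 6r$. The standard upper bound sieve leaves
$\ll (X/r)(\log X)^{-1-2\delta}$ values of $q$, uniformly in $r$. Moreover
\[\sum_r\frac1r\leq\prod_{u\leq X^{2\epsilon},\ u\notin\cP'}
\Bigl(1-\frac1u\Bigr)^{-1}\ll(\epsilon\log X)^{1-\delta}.\]
So $\ll\epsilon^{1-\delta}X(\log X)^{-3\delta}$ survivors fail to be good.
Since $1-\delta>1/2$, this is less than half of the lower bound
\eqref{LOWER} once $\epsilon$ is small enough.
\end{proof}

\medskip\noindent\textbf{Conclusion.} By Lemma \ref{SIEVE}, there are
$\gg X/\sqrt{\log X}$ good integers $k\leq X$ outside the exceptional set
of Proposition \ref{CRIT}. For these $k$, part a) holds and
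$C_k(F)=\emptyset$. By Proposition \ref{ELS}, $C_k$ is locally soluble.
Its class is killed by $p$, which proves b).

The group $\mathfrak g_{F^+}$ acts on $\mu_p$ through the quadratic
character of $F/F^+$, so $E_k[p]\otimes\mu_p\cong E_k'[p]$ over $F^+$.
Thus $\alpha_k$ defines a class in $H^1(F^+,E_k')[p]$ whose restriction to
$F$ is the class of $C_k$. This class is nonzero. It is locally trivial,
because it has odd order and dies in an extension of degree at most $2$ of
each completion. This proves c). \qed

\section{Curves of higher genus}

\noindent We now prove Theorem \ref{COVER}. Let $C_{/K}$ be a locally
soluble genus one curve of index $n$ with Jacobian $E$, and put $d=g-1$.
By local solubility and the Hasse principle for the Brauer group,
$\Pic(C)=\Pic(C_{\Kbar})^{\mathfrak g_K}$. So $\Pic(C)=E(K)\oplus\Z H$,
where $H$ has degree $n$.

As in \cite[Theorem 3]{Clark}, where the idea is credited to Poonen, our
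curves will be double covers of $C$. We have to keep them locally soluble
and control the factor $2$ in the index.

Let $L$ be a line bundle of degree $d$ on $C$, and let $\sigma$ be a
section of $L$ with reduced divisor $D$. The image of $H^0(L)$ in
$H^0(L|_D)$ is a hyperplane. The map $H^0(L^2)\to H^0(L^2|_D)$ is
surjective, since $H^1(L)=0$. Consider the following condition on
$s\in H^0(L^2)$:

\smallskip\noindent $(*)$ $s|_D$ is nowhere zero, and it is not the square
of the restriction of a section of $L$ over $\Kbar$.

\smallskip\noindent Let $Y_t\to C$ be the double cover $y^2=s+t\sigma^2$.
Under $(*)$ the pencil spanned by $s$ and $\sigma^2$ has no base points.
So for all but finitely many $t$, the cover $Y_t$ is a curve of genus
$d+1=g$.

\begin{lemma}\label{PENCIL}
Assume $(*)$. Let $W$ be a finite set of finite places. For $w\in W$ let
$\Omega_w\subset K_w$ be a nonempty open set such that
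$Y_t(K_w)\neq\emptyset$ for $t\in\Omega_w$. Then some $t\in K$ lies in
every $\Omega_w$ and makes $Y_t$ a locally soluble curve of genus $g$.
\end{lemma}

\begin{proof}
Choose a finite set $S$ of places, containing $W$ and the Archimedean
places, outside of which $C,L,\sigma,s$ have good reduction, the
reductions satisfy $(*)$, and the residue fields have large odd order. Let
$v\notin S$ and $t\in\OO_v$. The reduction of $s+t\sigma^2$ agrees with
that of $s$ on $D$, so it is not the square of a section of $L$ over
$\overline{k_v}$. Hence the reduction of $Y_t$ is geometrically integral,
of arithmetic genus $g$. It has a smooth rational point by the Weil
bounds, so $Y_t(K_v)\neq\emptyset$.

For $v\in S\setminus W$, choose $x\in C(K_v)$ outside $D$. Let $\Omega_v$
be the nonempty open set of $t$ for which $(s/\sigma^2)(x)+t$ is a nonzero
square. The preimage of $D$ in $Y_t$ is a finite \'etale $K$-scheme that
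does not depend on $t$, and we choose $v_0\notin S$ at which it has a
point. By strong approximation, infinitely many $t\in K$ lie in $\Omega_v$
for all $v\in S$ and are integral outside $S\cup\{v_0\}$.
\end{proof}

\noindent For a place $w$ of good reduction, write $\bar C_w$ for the
reduction of $C$. We regard a character of $\Pic(\bar C_w)$ as a character
of $\Pic(C_{K_w})$, and of $\Pic(C)$, by specialization.

\begin{lemma}\label{CHARS}
There are a finite set $W$ of odd places of good reduction, with residue
fields as large as we please, and homomorphisms
$\psi_w:\Pic(\bar C_w)\to\Z/2$, each nonzero on $\Pic^0(\bar C_w)$, such
that
\[\sum_{w\in W}\psi_w(Z)\equiv\frac{\deg Z}{n}\pmod 2
\qquad\text{for all }Z\in\Pic(C).\]
\end{lemma}

\begin{proof}
If $n$ is odd, take a single place $w$ that splits completely in
$K(\frac12E(K))$. Then $E(K)$ maps to zero in the nonzero group
$E(k_w)/2$, and $\Pic(\bar C_w)/2=E(k_w)/2\oplus(\Z/2)H$. Any $\psi_w$
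which is nonzero on both summands will do.

Let $n$ be even. Multiplication by $2$ on $\Pic(C_{\Kbar})$ gives an
injection $\Pic(C)/2\to H^1(K,E[2])$. A nonzero class in $H^1(K,E[2])$ is
locally nontrivial at infinitely many places. Indeed, by Chebotarev's
theorem a class that is trivial almost everywhere comes from
$\Gal(K(E[2])/K)$ and vanishes on its cyclic subgroups, and the Sylow
$2$-subgroups of this group are cyclic. At an odd place of good reduction,
a divisor class whose specialization is divisible by $2$ is itself
divisible by $2$ over $K_w$. So the finite group $\Pic(C)/2$ injects into
$\bigoplus_{w\in W}\Pic(\bar C_w)/2$ for a suitable $W$. Extend the
functional $\deg/n$ to a functional $(\psi_w)$ on this sum. Any $\psi_w$
that vanishes on $\Pic^0(\bar C_w)$ is a multiple of the degree. It is
then zero on $\Pic(C)$, and we discard it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{COVER}]
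\emph{Index $n$.} If $n=1$, take a hyperelliptic curve with a rational
point. If $n\geq 2$, then $|H|$ has no base points. Let $D$ be a sum of
$d/n$ disjoint reduced members of $|H|$, let $L=\OO(D)$, and let $\sigma$
be the canonical section. A general $\rho\in H^0(L|_D)$ is nowhere zero,
and none of the $2^d$ geometric square roots of $\rho^2$ lies in the image
of $H^0(L)\otimes\Kbar$. Lift $\rho^2$ to $s\in H^0(L^2)$. Then $(*)$
holds, and Lemma \ref{PENCIL} with $W=\emptyset$ gives a locally soluble
$Y_t$. Its index is a multiple of $n$ because it maps to $C$. The section
$\rho$ lifts each of the chosen members of $|H|$ to $Y_t$, so the index is
$n$.

\emph{Index $2n$.} Fix $L$ of degree $d$, and take $W$ and $\psi_w$ from
Lemma \ref{CHARS}. Let $w\in W$, with uniformizer $\varpi$. By class field
theory, $\psi_w$ corresponds to a geometrically connected \'etale double
cover of $\bar C_w$, in which a closed point $x$ splits if and only if
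$\psi_w(x)=0$. Lift this cover to the smooth model of $C$ over $\OO_w$. It
is then given by a line bundle $\eta$ and an isomorphism $u:\eta^2\to\OO$.
On this model choose a section $h$ of $L\otimes\eta$ with nonzero
reduction $\bar h$. Choose also a section $\tau$ of $L^2$ whose reduction
vanishes at no zero of $\bar h$. Both choices are possible: the bundles
have positive degree, $L^2$ is globally generated, and $k_w$ is large. Put
\[s_w=u(h^2)+\varpi\tau .\]
Any section congruent to $s_w$ modulo $\varpi^2$ has the same form. We
claim that the double cover $\varphi:Y\to C_{K_w}$ defined by such a
section has two properties:
\begin{itemize}
\item[(1)] $Y(K_w)\neq\emptyset$;
\item[(2)] $\psi_w(\varphi_*P)=0$ for every closed point $P$ of $Y$.
\end{itemize}
Away from the zeros of $\bar h$, the reduction of $Y$ is the \'etale cover
above, a genus one curve over a large finite field. This gives (1).

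For (2), let $K'$ be the residue field of $P$, with normalized valuation
$v$, ramification index $e$ and residue field $k'$. If $\varphi(P)$
reduces to the closed point $x$, then $\varphi_*P$ specializes to
$e\,[k':k_w(x)]\cdot x$. So we may assume that $e$ is odd. After
trivializing $L$ and $\eta$ along the $\OO_{K'}$-point defined by
$\varphi(P)$, we have an equation $y^2=uh^2+\varpi\tau$ in $\OO_{K'}$ with
$u$ a unit. If $v(h)>0$, then $v(\varpi\tau)=e$ is odd, which forces
$v(h^2)<v(\varpi\tau)$. This inequality also holds if $v(h)=0$. Hence $u$
is a square in $k'$, so $x$ splits in the \'etale cover over $k'$. This
says that $[k':k_w(x)]\,\psi_w(x)=0$, and (2) follows.

Now choose $\sigma\in H^0(L)$ with reduced divisor, integral at $W$.
Condition $(*)$ holds on a nonempty Zariski open subset of $H^0(L^2)$. By
weak approximation, some $s\in H^0(L^2)$ satisfies $(*)$ and is congruent
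to $s_w$ modulo $\varpi^2$ at each $w\in W$. By (1), we may apply Lemma
\ref{PENCIL} with $\Omega_w=\varpi^2\OO_w$ to get a locally soluble curve
$\varphi:Y_t\to C$ of genus $g$. If $Z$ is a $K$-rational divisor on
$Y_t$, then (2) and Lemma \ref{CHARS} give
\[\frac{\deg Z}n\equiv\sum_{w\in W}\psi_w(\varphi_*Z)=0\pmod 2 .\]
So $2n\mid I(Y_t)$. Equality holds because $\varphi^*H$ has degree $2n$.
\end{proof}

\section{Final remarks}

\begin{rem}
The class $\alpha$ is a mod $p$ counterpart of Beilinson's classes in
$K_2$ of universal elliptic curves \cite{Beilinson}. It is familiar from
the study of Mahler measures \cite{RV} that such classes become integral
at integral values of the parameter. This was the motivation for
Proposition \ref{ELS}, although no $K$-theory enters the proofs.
\end{rem}

\begin{rem}
The cyclotomic field is forced on us by the Tate twist in Lemma
\ref{CLASS}. The same computation shows that $\mathfrak g_\Q$ acts on
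$H^1(\A^1_{\Qbar},j_*E[p])$ through the inverse of the cyclotomic
character. A quadratic twist can absorb this character over $F^+$, but
over no smaller field. So this class cannot be made to produce elements of
$\Sha(E/\Q)[p]$ for large $p$. The group in question is also cyclic, and
the method gives no unboundedness statement for $\Sha(E/F)[p]$.
\end{rem}

\begin{rem}
At the places in $W$, the curves of index $2n$ in $\S 4$ degenerate to an
\'etale double cover of a genus one curve with some pairs of conjugate
points glued together. This is parallel to the M\"obius ladders of
\cite{Clark}, in which the connected double cover of a cycle has its pairs
of conjugate vertices joined by edges. There the configuration doubles the
index over a local field. Here it has local points, and it doubles the
index only over $K$.
\end{rem}

\end{document}
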